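\documentclass{amsart}
\usepackage{amssymb,mathtools,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\bg}{\mathbf g}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mo}{\operatorname{mo}}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1.}}

\title[Schauder type estimates by tangential mollification]{A short proof of Schauder type estimates for degenerate or singular parabolic systems with partially DMO coefficients}
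\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the boundary Schauder type estimates of Dong and Jeon for parabolic systems with the weight $x_n^\al$ and coefficients of partially Dini mean oscillation. It uses only energy estimates, mollification in the tangential variables, and integration in the normal variable. We also show that one assertion of the original statement, the pointwise tangential continuity of the highest pure normal derivative, is false in general, and we prove its corrected form.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Degenerate or singular parabolic systems}
Let $\al>-1$, $n\ge2$, and $Q_1^+=(-1,0]\times B_1'\times(0,1)$. This paper concerns $\R^m$-valued solutions of
\begin{equation}\label{eq:pde}
\partial_tu=\dv_\al(ADu-\bg)\quad\text{in }Q_1^+,\qquad \dv_\al\Phi:=x_n^{-\al}\dv(x_n^\al\Phi),
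\end{equation}
with the conormal condition $x_n^\al U=0$ on $\{x_n=0\}$, where
\[
U:=(ADu-\bg)^n=\sum_{\ell=1}^nA^{n\ell}D_\ell u-g^n .
\]
The data $\bg=(g^1,\dots,g^n)$ are bounded, and the $m\times m$ blocks of $A$ satisfy
\begin{equation}\label{eq:ell}
\lambda|\zeta|^2\le A\zeta\cdot\zeta\quad(\zeta\in\R^{m\times n}),\qquad |A^{\ell\ell'}|\le1/\lambda .
\end{equation}
Put $\al^-=\min\{\al,0\}$, $d\mu=x_n^\al dX$, and $d\nu=x_n^{\al^-}dX$. An equation $\partial_tv=\dv_\al\Phi$ in a cylinder always means that $v,Dv,\Phi\in L^2(d\mu)$ and
\[
\int(\Phi\cdot D\phi-v\cdot\partial_t\phi)\,d\mu=0
\]
for all smooth $\phi$ vanishing near the part of the boundary outside $\{x_n=0\}$. This includes the conormal condition.

\begin{definition}\label{def:dmo}
For a cylinder $Q_r^+(X)$, let $\bar f(y_n)=\fint_{Q_r'(X')}f(Y',y_n)\,dY'$ and
\[
\mo(f;Q_r^+(X)):=\fint_{Q_r^+(X)}|f-\bar f|\,d\nu .
\]
Let $\eta_f(r)$ be the supremum of this quantity over the cylinders of radius $r$ in the domain of $f$. We call $f$ \emph{partially DMO} if $\eta_f\le\eta$ for a Dini function $\eta$, that is, one with $\int_0^1\eta(r)\,dr/r<\infty$.
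\end{definition}

Coefficients that are merely measurable in $x_n$ model laminates; see \cite{CKV,Don}. Gradient estimates under mean oscillation conditions in $L^1$ go back to Dong and Kim \cite{DK17}, who combined a weak type-$(1,1)$ estimate with Campanato's method in $L^p$, $p<1$. That scheme was carried over to parabolic laminates in \cite{DX} and to degenerate elliptic equations in \cite{DJV}. Scalar equations \eqref{eq:pde} with H\"older coefficients were treated by blow-up in \cite{AFV1,AFV2}. Dong and Jeon \cite{DJ} obtained estimates of every order for \eqref{eq:pde} with partially DMO coefficients, and then studied the Dirichlet problem by the same method \cite{DJ2}. Our aim is a simpler proof of \cite[Theorem~1.2 and Remark~1.3]{DJ}. Numbered references to \cite{DJ} follow its arXiv version.

\subsection{Main results}
The spaces $\cH^{k-1}$ and $\mathring C^{k/2,k}$ are those of \cite{DJ} and are recalled in Section~\ref{sec:not}. Fix $\be\in(0,1)$. With $\eta$ the Dini function in the hypothesis on $A$ and $\bg$, set
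\begin{equation}\label{eq:omega}
\om(r):=r^\be+\int_0^1\min\Big\{\frac\rho r,\frac r\rho\Big\}^\be\eta(\rho)\,\frac{d\rho}\rho,\qquad
\sigma(r):=\int_0^r\om(\rho)\,\frac{d\rho}\rho .
\end{equation}
By Fubini's theorem, for $r\le1$ the function $\sigma(r)$ is comparable to
\[
r^\be+\int_0^r\frac{\eta(\rho)}\rho\,d\rho+r^\be\int_r^1\frac{\eta(\rho)}{\rho^{1+\be}}\,d\rho,
\]
which is the modulus found in \cite{DJ}.

\begin{theorem}[Schauder type estimates]\label{thm:main}
Let $k\in\mathbb N$, let $A$ satisfy \eqref{eq:ell}, and let $A,\bg\in\cH^{k-1}$. Every solution $u$ of \eqref{eq:pde} belongs to $C^{k/2,k}(\overline{Q_{1/2}^+})$, and the following hold in $\overline{Q_{1/2}^+}$.
\begin{enumerate}
\item[(i)] The function $D_n^{k-1}U$ and all derivatives $D_x^i\partial_t^ju$ with $i+2j=k$, other than $D_n^ku$, are continuous in $X$. Their modulus of continuity in $X'$ is $C\sigma$.
\item[(ii)] If $i+2j=k-1$, the quotients $h^{-1/2}\de_{t,h}D_x^i\partial_t^ju$, $0<h<1/4$, are bounded by $C\om(h^{1/2})$ and are equicontinuous in $X$. Their modulus of continuity in $X'$ is $C\sigma$.
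\item[(iii)] The map $X'\mapsto D_n^ku(X',\cdot)\in L^1(0,1/2)$ is continuous, with modulus $C\sigma$. If $D_n^{k-1}A^{n\ell}$, $1\le\ell\le n$, and $D_n^{k-1}g^n$ are pointwise continuous in $X'$, then so is $D_n^ku$.
\end{enumerate}
\end{theorem}

Thus $u\in\mathring C^{k/2,k}(\overline{Q_{1/2}^+})$, as stated in \cite{DJ}, with one qualification. There, the pointwise continuity of $D_n^ku$ in $X'$ is asserted without the proviso in (iii). That assertion is false, because a partially DMO function need not be continuous in $X'$.

\begin{proposition}\label{prop:ex}
Let $m=1$ and let $A$ be the identity. For every $\al>-1$ and $k\in\mathbb N$, there are $\bg\in\cH^{k-1}$ and a solution $u$ of \eqref{eq:pde} such that, for almost every $x_n\in(0,1/2)$, the function $D_n^ku(\cdot,x_n)$ has no continuous representative in $Q'_{1/2}$.
\end{proposition}

Every other assertion of \cite[Theorem~1.2 and Remark~1.3]{DJ} is proved here under the original hypotheses. We do not revisit the boundary Harnack principle of \cite{DJ} or its intermediate Theorem~3.1, and we do not track moduli of continuity in $x_n$.

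The proof in \cite{DJ} needs two weighted weak type-$(1,1)$ estimates and two Campanato iterations, one for the gradient and one for the regularity in time. Each iteration has a boundary case and an interior case, and further arguments handle H\"older coefficients and the order $k=2$. Two observations let us avoid these steps.

First, if the coefficients depend only on $x_n$ and the data are smooth in $X'$, then the solution is controlled pointwise by $L^1$ norms of the data in $x_n$. This follows by subtracting two primitives (Lemma~\ref{lem:lin}). Mollification in $X'$ turns the partially DMO condition into exactly this kind of information. Second, tangential differences annihilate all functions of $x_n$, so $u$ need not be compared with any model solution. The result is one inequality for tangential differences at three scales, \eqref{eq:three}, which serves for every $k$ and for space and time together.

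Estimating mollified solutions and absorbing is Trudinger's method \cite{Tru}. Its partial version was used by Dong and Kim \cite{DK11} for H\"older data, and absorption across scales for Dini data appears in \cite{DZ}. These are the closest precedents for our argument. Steps 2 and 3 of Lemma~\ref{lem:lin} follow the usual treatment of laminates \cite{CKV,Don}, whose weighted form is in \cite{DP,BD}. We recover normal derivatives from \eqref{eq:ode} as in \cite{DJ}. The higher order mollifiers of Section~\ref{sec:moll} are a classical device of approximation theory. Apart from textbook facts, all that we use is proved below.

\subsection{Notation and structure of the paper}\label{sec:not}
Points are written $X=(t,x',x_n)=(X',x_n)$, and
\[
Q_r'(X')=(t-r^2,t]\times B_r'(x'),\qquad Q_r^+(X)=Q_r'(X')\times((x_n-r)^+,x_n+r).
\]
The center is omitted when it is the origin. Distances in $X'$ are parabolic. For a cylinder $Q$ and $X\in Q$, let $d_Q(X)=\sup\{s:Q_s^+(X)\subset Q\}$. Then $d_Q(Y)\ge d_Q(X)-s$ for $Y\in Q_s^+(X)$. ``Locally'' means in each $Q_\rho^+$, $\rho<1$, with constants depending on $\rho$.

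We write $\partial^\g=\partial_t^{\g_0}D_{x'}^{\g'}$ for \emph{tangential} derivatives, of order $|\g|=2\g_0+|\g'|$. Let $\de_{t,h}f=f(t,x)-f(t-h,x)$ and $\de_Hf=f(X'+H,x_n)-f(X)$. The symbol $\de_r^N$ stands for any product $\de_{H_1}\cdots\de_{H_N}$ with $H_i\in\overline{Q_r'}$. Suprema involving $\de_r^N$ run over all such products.

For an integer $s\ge0$, the space $C^{s/2,s}$ consists of the functions $f$ whose derivatives $D_x^i\partial_t^jf$ are bounded for $i+2j\le s$ and $\frac12$-H\"older in $t$ for $i+2j=s-1$. The \emph{top quantities} of $f$ are
\[
D_x^i\partial_t^jf\quad(i+2j=s),\qquad h^{-1/2}\de_{t,h}D_x^i\partial_t^jf\quad(i+2j=s-1,\ 0<h<1/4).
\]
We say $f\in\cH^s$ if $f\in C^{s/2,s}(\overline{Q_1^+})$ and its top quantities are partially DMO with a common $\eta$. This is the space $\cH^s_{\al^-}(\overline{Q_1^+})$ of \cite{DJ}. We say $f\in\mathring C^{s/2,s}$ if $f\in C^{s/2,s}$, the top quantities of the first kind are continuous in $X'$, and those of the second kind are equicontinuous in $X$ and tend to zero uniformly as $h\to0$.

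Section~\ref{sec:prel} contains the linear estimate and the facts on mollifiers. The main estimate and the case $k=1$ are in Section~\ref{sec:sch}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:ho} and Proposition~\ref{prop:ex} in the appendix.

\section{Preliminary lemmas}\label{sec:prel}

\subsection{Systems that are smooth in the tangential variables}
We use two standard facts for $\partial_tv=\dv_\al(BDv-F)$, where $B$ satisfies \eqref{eq:ell} and $\|\cdot\|$ is the norm of $L^2(d\mu)$. The first is Caccioppoli's inequality
\begin{equation}\label{eq:cacc}
\|\zeta Dv\|\le C\|(|D\zeta|+|\zeta\partial_t\zeta|^{1/2})v\|+C\|\zeta F\|,
\end{equation}
for cutoffs $\zeta$ vanishing near the parabolic boundary outside $\{x_n=0\}$. The second is Lions' theorem \cite[Chapter~3]{LM}: for $F\in L^2(Q_\rho^+,d\mu)$, there is a solution in $Q_\rho^+$ that vanishes on this part of the boundary and satisfies $\|v\|+\|Dv\|\le C\|F\|$.

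Suppose $\partial_tv=\dv_\al\Phi$, where $\Phi=(\Phi',V)$, and $\xi:=\partial_tv-\dv_{x'}\Phi'\in L^2(d\mu)$. Then $D_n(x_n^\al V)=x_n^\al\xi$. If the cylinder reaches $\{x_n=0\}$, the weak formulation gives
\begin{equation}\label{eq:ode}
V=x_n^{-\al}\int_0^{x_n}y^\al\xi(X',y)\,dy,\qquad D_nV=\xi-\al\int_0^1\tau^\al\xi(X',\tau x_n)\,d\tau .
\end{equation}
Let $\langle F\rangle_{r,X}$ be the supremum over $Y'\in Q_r'(X')$ of the average of $|F(Y',\cdot)|$ on $((x_n-r)^+,x_n+r)$ with respect to $y^{\al^-}dy$. On any interval in $(0,\infty)$, the unweighted average of $|F|$ is at most $C(\al)$ times the weighted one.

\begin{lemma}\label{lem:lin}
Let $\partial_tv=\dv_\al(BDv-F)$ in $Q_r^+(X_0)$ and $V=(BDv-F)^n$. Assume that $B$ satisfies \eqref{eq:ell} and that $B$, $F$, and all their tangential derivatives are bounded. Then every $\partial^\g v$ and $\partial^\g V$ is Lipschitz in $Q_{r/8}^+(X_0)$, and there
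\[
r^{|\g|}\big(|\partial^\g v|+r|\partial^\g V|\big)\le C\Big(\fint_{Q_r^+(X_0)}|v|^2d\mu\Big)^{1/2}+Cr\max_{|\tilde\g|\le l}r^{|\tilde\g|}\langle\partial^{\tilde\g}F\rangle_{r,X_0},
\]
where $l=l(n,\al,\g)$. If $B=B(x_n)$, then $C=C(n,m,\lambda,\al,\g)$.
\end{lemma}

\begin{proof}
By scaling and translation, take $r=1$ and $X_0=(0,b)$. If $b\le1/2$, put $I=(0,1)$ and $I'=(0,3/4)$. Otherwise let $I$ and $I'$ be the intervals with center $b$ and radii $1/4$ and $1/8$, and divide the weight by $b^\al$, which makes it comparable to $1$ on $I$. We work in $Q_1'\times I$. Let $E$ denote the right-hand side of the estimate, where $C$ and $l$ may grow from line to line and with $\g$.

\step1 We first reduce to the case $|\partial^\g F|\le E$ for all $\g$. With $y_0=\inf I$, set
\[
z=\int_{y_0}^{x_n}(B^{nn})^{-1}F^n\,dy,\quad G=F-BDz,\quad q=x_n^{-\al}\int_{y_0}^{x_n}y^\al(\partial_tz+\dv_{x'}G')\,dy .
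\]
Then $G^n=-\sum_{\ell<n}B^{n\ell}D_\ell z$, and
\[
\partial_t(v-z)=\dv_\al\big(BD(v-z)-(G^n+q)e_n\big).
\]
The normal component of the new flux is $V-q$. Since $(y/x_n)^\al\le y^{\al^-}$ for $0<y<x_n<1$, the tangential derivatives of $z$, $G^n$, and $q$ are bounded by $E$. Those of $z$ and $q$ are also Lipschitz. So we may replace $v$ by $v-z$.

\step2 We next bound tangential derivatives. By \eqref{eq:cacc}, $\|Dv\|\le E$ in smaller cylinders. The quotient $v^h=\de_{t,h}v/h$ solves the same system with data $F^h-B^hDv(t-h,\cdot)$. Hence \eqref{eq:cacc}, with cutoff $\zeta^2$, gives $\|\zeta^2Dv^h\|\le C\|\zeta v^h\|+E$. Testing the identity $v^h=\dv_\al\fint_{t-h}^t(BDv-F)\,ds$ with $\zeta^2v^h$, we get
\[
\|\zeta v^h\|^2\le E\big(\|\zeta^2Dv^h\|+\|\zeta v^h\|\big)\le E\big(\|\zeta v^h\|+E\big).
\]
Thus $\partial_tv$ and $D\partial_tv$ have norm at most $E$ in smaller cylinders. The same holds for $D_{x'}v$ and $DD_{x'}v$, by \eqref{eq:cacc} for quotients in $x'$. This argument uses only the $L^2$ norms of $v$, $F$, and the first tangential derivatives of $F$, so it can be repeated for the differentiated systems. Induction and Sobolev's embedding in $X'$ give, for all $\g$,
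\begin{equation}\label{eq:slice}
\int_{I'}\big(|\partial^\g v|^2+|\partial^\g Dv|^2+|\partial^\g\xi|^2\big)(X',y)\,y^\al dy\le E^2,\qquad X'\in Q'_{1/2},
\end{equation}
where $\xi=\partial_tv-\dv_{x'}(BDv-F)'$.

\step3 It remains to integrate in $x_n$. If $b>1/2$, then \eqref{eq:slice} bounds $\partial^\g v$ and $\partial^\g V$ in $H^1(I')$, hence in $L^\infty(I')$. If $b\le1/2$, then \eqref{eq:slice} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:boot}
|\partial^\g v|+|\partial^\g V|\le E\,x_n^{-a}\quad\text{for all }\g,
\end{equation}
with $a=(1+\al)/2$. Here we use \eqref{eq:ode} for $V$, and for $v$ the bound $|v|\le\fint_J|v|+\int_J|D_nv|$ with $J=(x_n/2,x_n)$.

Suppose \eqref{eq:boot} holds for some $a\in[0,(1+\al)/2]$. Solving $V=(BDv-F)^n$ for $D_nv$, we find $|\partial^\g Dv|+|\partial^\g\xi|\le Ex_n^{-a}$. Then \eqref{eq:ode} gives $|\partial^\g V|\le Ex_n^{1-a}$, and integration from $3/4$ gives $|\partial^\g v|\le E(1+\int_{x_n}^1y^{-a}dy)$. So \eqref{eq:boot} holds with $(a-1/2)^+$ in place of $a$, and after finitely many steps with $a=0$.

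In both cases $\partial^\g D_nv$ and $\partial^\g\xi$ are now bounded. Hence so is $\partial^\g D_nV$, which proves the Lipschitz continuity.
\end{proof}

\subsection{Tangential mollifiers}\label{sec:moll}
Fix $N\in\mathbb N$, put $L=3N^2$, and choose $0\le\phi\in C_c^\infty((-1,0)\times B_1')$ with integral $1$. Define
\begin{gather*}
S_rf(X)=\int\phi(h,y')f(t+r^2h,x'+ry',x_n)\,dh\,dy',\\
P_r=1-(1-S_r^N)^N,\qquad \Delta_r=P_{r/2}-P_r .
\end{gather*}
The operator $P_r$ is convolution in $X'$ with a rescaled smooth kernel of integral $1$. The value $P_rf(X)$ depends only on $f$ in $Q'_{N^2r}(X')\times\{x_n\}$, so no future times are involved.

\begin{lemma}\label{lem:moll}
If $\partial^\g$ is a product of $N$ first derivatives, then
\begin{equation}\label{eq:m1}
|(1-P_r)f(X)|+r^{|\g|}|\partial^\g P_rf(X)|\le C\sup_{Y'\in Q'_{N^2r}(X')}|\de_r^Nf(Y',x_n)| .
\end{equation}
For every $\g$ and $0<\ep\le r$, with $C$ depending also on $\g$ and $r/\ep$,
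\begin{align}
r^{|\g|}\langle\partial^\g P_\ep f\rangle_{r,X}&\le C\fint_{Q_{Lr}^+(X)}|f|\,d\nu,\label{eq:m2}\\
r^{|\g|}\langle\partial^\g(P_\ep-P_r)f\rangle_{r,X}&\le C\sup\fint_{Q_{Lr}^+(X)}|\de_r^Nf|\,d\nu .\label{eq:m3}
\end{align}
\end{lemma}

\begin{proof}
The operators $1-S_r$, $rD_{x'}S_r$, and $r^2\partial_tS_r$ annihilate constants. So each is an integral of $\de_H$, $H\in Q_r'$, against a measure of bounded total variation. As polynomials in $S_r$, the operator $1-P_r$ is divisible by $(1-S_r)^N$, and $P_r$ is divisible by $S_r^N$. Therefore $1-P_r$ and $r^{|\g|}\partial^\g P_r$ are such integrals of translates of $\de_r^N$, which gives \eqref{eq:m1}. Estimate \eqref{eq:m2} follows from the pointwise bound on the kernel of $\partial^\g P_\ep$. For \eqref{eq:m3}, write
\[
P_\ep-P_r=P_\ep(1-P_r)-P_r(1-P_\ep),
\]
and use the kernel bound for the first factors and the above representation for the second ones.
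\end{proof}

\subsection{A scale of function classes}
Call a function $\om$ on $(0,\infty)$ \emph{admissible} if it is Dini, $\om(r)\ge r^\be$, $r^\be\om(r)$ is nondecreasing, and $r^{-\be}\om(r)$ is nonincreasing. Both $r^\be$ and the function in \eqref{eq:omega} are admissible. With $\sigma(r)=\int_0^r\om(\rho)\,d\rho/\rho$, we have $\sum_{j\ge0}\om(2^{-j}r)\le C\sigma(r)$. In particular $\om(r)\to0$ as $r\to0$.

Let $s\ge0$ be an integer. We say $f\in\cG^s$ if locally $f=\sum_{j\ge0}f_j$ almost everywhere, where every $\partial^\g f_j$ is continuous up to the boundary and
\begin{equation}\label{eq:G}
|\partial^\g f_j|\le C_\g2^{j(|\g|-s)}\om(2^{-j}).
\end{equation}
Elements of $\cG^s$ are continuous in $X$. Since $f=P_rf+\sum_{j\ge0}\Delta_{2^{-j}r}f$, a locally bounded $f$ belongs to $\cG^s$ if the functions $\partial^\g P_rf$ are continuous up to the boundary and, locally,
\begin{equation}\label{eq:crit}
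|\partial^\g\Delta_rf|\le C_\g r^{s-|\g|}\om(r)\quad\text{for small }r .
\end{equation}
For $0\le i\le s$, we write $f\in\cG^{s,i}$ if $D_n^lf\in\cG^{s-l}$ for $0\le l\le i$.

\begin{lemma}\label{lem:G}
{\rm(a)} We have $\cG^{s+1}\subset\cG^s$, and $\partial^\g$ maps $\cG^{s,i}$ to $\cG^{s-|\g|,i}$ if $|\g|\le s-i$. The class $\cG^{s,i}$ is preserved by $f\mapsto\int_0^1\tau^\al f(X',\tau x_n)\,d\tau$, and by $f\mapsto\Psi(f)$ when $\Psi$ is smooth near the range of $f$.

{\rm(b)} Let $f\in\cG^s$. The following hold locally.
\begin{itemize}
\item If $s=0$, then $|\de_r^1f|\le C\sigma(r)$.
\item If $s\ge1$, then $|\de_r^if|\le Cr^{\min\{i,s\}}$ and $|\de_r^{s+1}f|\le Cr^s\om(r)$.
\item If $\om(r)=r^\be$, then $|\de_r^if|\le Cr^{\min\{i,s+\be\}}$.
\item If $s=1$, then $f_h:=h^{-1/2}\de_{t,h}f$ satisfies $|f_h|\le C\om(h^{1/2})$ and $|\de_r^1f_h|\le C\sigma(r)$.
\end{itemize}
\end{lemma}

\begin{proof}
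In (a), only the claim on $\Psi$ needs an argument. By the chain rule it suffices to take $i=0$, and by a cutoff we may assume that $\Psi$ is smooth everywhere. The partial sums $f^j=f_0+\dots+f_j$ satisfy $|\partial^\g f^j|\le C_\g2^{j|\g|}$, because $\sum_j\om(2^{-j})<\infty$. Hence the terms of
\[
\Psi(f)=\Psi(f_0)+\sum_{j\ge1}\Big(\int_0^1\Psi'(f^{j-1}+\tau f_j)\,d\tau\Big)f_j
\]
satisfy \eqref{eq:G}.

For (b), sum over $j$ the bounds
\[
|\de_r^if_j|\le C\min\{1,2^jr\}^i\,2^{-js}\om(2^{-j}),\qquad
|\de_{t,h}f_j|\le C\min\{1,4^jh\}\,2^{-js}\om(2^{-j}),
\]
using the monotonicity properties of $\om$. For the last estimate, note that the functions $h^{-1/2}\de_{t,h}f_j$ satisfy \eqref{eq:G} with $s=0$, uniformly in $h$.
\end{proof}

Now let $\om$ be given by \eqref{eq:omega}, and let $\eta_F\le\eta$. If $r\le1/2$ and $Q_{2r}^+(X)$ lies in the domain of $F$, then $\mo(F;Q_r^+(X))\le C\eta(\rho)$ for all $\rho\in(r,2r)$. Averaging in $\rho$, we obtain
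\begin{equation}\label{eq:mo}
\mo(F;Q_r^+(X))\le C\om(r),\qquad \fint_{Q_{r/2}^+(X)}|\de_{r/2}^1F|\,d\nu\le C\om(r).
\end{equation}

\begin{lemma}\label{lem:HG}
For $s\ge1$, we have $\cH^s\subset\cG^{s,s-1}$.
\end{lemma}

\begin{proof}
Let $f\in\cH^s$ and $N=s+1$. We claim that locally, for small $r$,
\begin{equation}\label{eq:HG}
\fint_{Q_r^+(X)}|\de_r^ND_n^if|\,d\nu\le Cr^{s-i}\om(r),\qquad 0\le i\le s .
\end{equation}
By splitting the steps, we may assume that each is purely spatial or purely temporal. A difference is then an average of translates of $y'\cdot D_{x'}$ with $|y'|\le r$, or of $h\partial_t$ with $|h|\le r^2$. Convert the differences into derivatives, one at a time, until the total order is $s$. If the order is $s-1$ and the next step is temporal, write that step as $-h^{1/2}(h^{-1/2}\de_{t,h})$ instead. This produces a factor $O(r^{s-i})$ and uses at most $s$ differences. A remaining difference acts on a top quantity of $f$, so \eqref{eq:mo} gives \eqref{eq:HG}.

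For $i<s$, the function $v=\partial^\g\Delta_rD_n^if$ is Lipschitz. By \eqref{eq:m3} and \eqref{eq:HG},
\[
|v(X)|\le C\langle v\rangle_{r,X}+Cr\langle D_nv\rangle_{r,X}\le Cr^{s-i-|\g|}\om(r).
\]
This is \eqref{eq:crit} for $D_n^if$, with $s-i$ in place of $s$.
\end{proof}

\section{Schauder type estimates}\label{sec:sch}

\subsection{The main estimate}
Suppose that $u$ and $Du$ are bounded and that $\bar A=\bar A(x_n)$ satisfies \eqref{eq:ell}. Let $T$ be $P_r$ or $P_\ep-P_r$. Since $T$ commutes with $\bar A$ and with the weight, $v=Tu$ solves
\begin{equation}\label{eq:frozen}
\partial_tv=\dv_\al(\bar ADv-F),\qquad F=-T\big((A-\bar A)Du-\bg\big),\qquad V=TU .
\end{equation}
Lemma~\ref{lem:lin} applies to this system. In particular, $\partial^\g Tu$ and $\partial^\g TU$ are continuous up to $\{x_n=0\}$.

\begin{proposition}\label{prop:key}
Let $k\in\mathbb N$, $N=k+1$, and $c=1/(2NL)$. Let $\vp>0$ be such that $r^{\be-1}\vp(r)$ is nondecreasing and $r^{-k-\be}\vp(r)$ is nonincreasing. Suppose that $u\in C^{1/2,1}(\overline Q)$ solves \eqref{eq:pde} in $Q=Q_\rho^+(X_0)$ and $|u|\le\vp(\rho)$. Suppose also that, whenever $Q_{(N+1)r}^+(X)\subset Q$, there is $\bar A(x_n)$ satisfying \eqref{eq:ell} with
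\begin{equation}\label{eq:comm}
\sup\fint_{Q_r^+(X)}\big|\de_r^N\big((A-\bar A)Du-\bg\big)\big|\,d\nu\le\frac{\vp(r)}r .
\end{equation}
Then for $X\in Q$, $0<r\le c\,d_Q(X)$, and every $\g$,
\begin{equation}\label{eq:key}
|\partial^\g\Delta_ru(X)|+r|\partial^\g\Delta_rU(X)|\le C\Big(\frac\rho{d_Q(X)}\Big)^{k+\be}r^{-|\g|}\vp(r),
\end{equation}
where $C=C(n,m,\lambda,\al,k,\be,\g)$.
\end{proposition}

\begin{proof}
Write $d=d_Q$ and $\Lambda(X)=(\rho/d(X))^{k+\be}\ge1$, and set
\[
\cN=\sup\Big\{\frac{|\de_r^Nu(X)|}{\Lambda(X)\vp(r)}:\ X\in Q,\ 0<Nr\le d(X)\Big\}.
\]
We may add a small multiple of $r^{1-\be}$ to $\vp$ and let it tend to zero at the end. Since $u\in C^{1/2,1}(\overline Q)$, we may thus assume $\cN<\infty$.

\step1 We estimate the part of $u$ between two scales. Let $0<\ep<R\le c\,d(X)$. For $s\le R$, put $\Omega(s)=\sup_{Q_{LR}^+(X)}|\de_s^Nu|$. On $Q_{LR}^+(X)$ we have $d\ge d(X)/2\ge NR$, so
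\begin{equation}\label{eq:Om}
\Omega(s)\le C\cN\Lambda(X)\vp(s).
\end{equation}
Let $w=(P_\ep-P_R)u=(1-P_R)u-(1-P_\ep)u$. By \eqref{eq:m1}, $|w|\le C\Omega(R)$ in $Q_R^+(X)$. Take $\bar A$ from \eqref{eq:comm} for the cylinder $Q_{LR}^+(X)$, and apply Lemma~\ref{lem:lin} to \eqref{eq:frozen} in $Q_R^+(X)$. The data are bounded by \eqref{eq:m3} and \eqref{eq:comm}. We obtain, in $Q_{R/8}^+(X)$,
\begin{equation}\label{eq:band}
R^{|\g|}\big(|\partial^\g w|+R|\partial^\g(P_\ep-P_R)U|\big)\le C\Omega(R)+C_{R/\ep}\,\vp(R).
\end{equation}
Only the last constant depends on $R/\ep$.

\step2 We show that $\cN\le C$. Let $0<\ka<1/(8N)$. If $r>c\ka\,d(X)$, then
\[
|\de_r^Nu(X)|\le2^N\vp(\rho)\le2^N(\rho/r)^{k+\be}\vp(r)\le C_\ka\Lambda(X)\vp(r).
\]
If $r\le c\ka\,d(X)$, take $\ep=\ka r$ and $R=r/\ka$, and write
\[
u=(1-P_\ep)u+w+P_Ru .
\]
By \eqref{eq:m1}, the first term contributes at most $C\Omega(\ka r)$ to $\de_r^Nu(X)$. For the other two we use $|\de_r^Nf|\le C\sum r^{|\g|}\sup|\partial^\g f|$, where $\partial^\g$ runs over the products of $N$ first derivatives. For these $|\g|\ge N$, so $(r/R)^{|\g|}\le\ka^N$. Hence \eqref{eq:band} and \eqref{eq:m1} give
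\begin{equation}\label{eq:three}
|\de_r^Nu(X)|\le C\Omega(\ka r)+C\ka^N\Omega(r/\ka)+C_\ka\vp(r).
\end{equation}
The assumptions on $\vp$ show that $\vp(\ka r)$ and $\ka^N\vp(r/\ka)$ are both at most $\ka^{1-\be}\vp(r)$. Combining the two cases with \eqref{eq:Om}, we get
\[
\cN\le C\ka^{1-\be}\cN+C_\ka .
\]
A small choice of $\ka$ yields $\cN\le C$. Now \eqref{eq:key} follows from \eqref{eq:Om} and \eqref{eq:band} with $R=r$ and $\ep=r/2$.
\end{proof}

\subsection{The case \texorpdfstring{$k=1$}{k=1}}
Solving the definition of $U$ for the normal derivative gives
\begin{equation}\label{eq:Dn}
D_nu=(A^{nn})^{-1}\Big(U+g^n-\sum_{\ell<n}A^{n\ell}D_\ell u\Big).
\end{equation}

\begin{theorem}\label{thm:one}
Let $\om$ be admissible and let $u$ solve \eqref{eq:pde}. Suppose that locally $\mo((A,\bg);Q_r^+(X))\le C\om(r)$. Then $Du$ is locally bounded, $u\in\cG^1$, and $U\in\cG^0$.
\end{theorem}

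\begin{proof}
Let $N=2$, $\rho_0<1$, $Q=Q_{\rho_0}^+$, and $d=d_Q$.

\step1 Assume first that $u\in C^{1/2,1}(\overline Q)$. With $p=1+(n+2+\max\{\al,0\})/2$, we claim that
\begin{equation}\label{eq:lip}
M:=\operatorname*{ess\,sup}_Q\,d^p\big(|Du|+|u|/d\big)\le C\big(\|u\|_{L^2(Q,d\mu)}+1\big).
\end{equation}
Fix $X_0\in Q$, and put $\rho=d(X_0)/2$ and $K=1+M\rho^{-p}$. Then $|Du|+|u|/\rho\le K$ in $Q_\rho^+(X_0)$. On any subcylinder $Q_r^+(X)$, the tangential averages $\bar A$ and $\bar\bg$ satisfy
\begin{equation}\label{eq:small}
\fint_{Q_r^+(X)}\big|(A-\bar A)Du-(\bg-\bar\bg)\big|\,d\nu\le CK\om(r).
\end{equation}
Tangential differences annihilate $\bar\bg$. So \eqref{eq:small} at radius $3r$ implies \eqref{eq:comm}, and Proposition~\ref{prop:key} applies in $Q_\rho^+(X_0)$ with
\[
\vp(r)=CKr\big(\om(r)+(r/\rho)^\be\big).
\]
Let $r=\theta\rho$ with $\theta\le c$. We sum \eqref{eq:key} at $X_0$ over the scales $2^{-j}r$ and use \eqref{eq:Dn}. For almost every $X_0$, this gives
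\[
|Du(X_0)|+\frac{|u(X_0)|}\rho\le CK\sigma(\theta)+C\Big(\frac{|P_ru|}r+|D_{x'}P_ru|+|P_rU|\Big)(X_0)+C .
\]
To bound the middle term, apply Lemma~\ref{lem:lin} to \eqref{eq:frozen} with $T=P_r$, taking for $\bar A$ the average on $Q_{Lr}^+(X_0)$. By \eqref{eq:m2}, \eqref{eq:small}, and $\mu(Q_r^+(X_0))\ge r^{2p-2}/C$, that term is at most
\[
Cr^{-p}\|u\|_{L^2(Q,d\mu)}+CK\om(r)+C .
\]
Multiplying by $d(X_0)^p$, we arrive at
\[
M\le C\sigma(\theta)M+C_\theta\big(\|u\|_{L^2(Q,d\mu)}+1\big).
\]
A small choice of $\theta$ proves \eqref{eq:lip}.

\step2 We remove the extra assumption. Let $\rho_0<\rho_1<1$. For small $\ep$, the functions $A^\ep=S_\ep A$ and $\bg^\ep=S_\ep\bg$ are averages of tangential translates. So they satisfy \eqref{eq:ell} and the oscillation bound in $Q_{\rho_1}^+$, uniformly in $\ep$. Lions' theorem provides a solution of
\[
\partial_tz^\ep=\dv_\al\big(A^\ep Dz^\ep+(A^\ep-A)Du-(\bg^\ep-\bg)\big)\quad\text{in }Q_{\rho_1}^+
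\]
with $z^\ep,Dz^\ep\to0$ in $L^2(d\mu)$. Then $u^\ep=u+z^\ep$ solves \eqref{eq:pde} with $A^\ep$ and $\bg^\ep$, and it is Lipschitz in $\overline Q$ by Lemma~\ref{lem:lin}.

By \eqref{eq:lip}, $u^\ep$ and $Du^\ep$ are uniformly bounded in $Q_{\rho_2}^+$ for each $\rho_2<\rho_0$. As in Step 1, Proposition~\ref{prop:key} applies to $u^\ep$ in $Q_{\rho_2}^+$, now with $\vp(r)=Cr\om(r)$ and $C$ independent of $\ep$. Since $u^\ep$, $Du^\ep$, and $U^\ep$ converge in $L^2(d\mu)$, the gradient bound and \eqref{eq:key} pass to the limit. The radii are arbitrary, so \eqref{eq:crit} holds for $u$ with $s=1$ and for $U$ with $s=0$.
\end{proof}

\section{Higher order Schauder type estimates}\label{sec:ho}

\subsection{Tangential regularity}
\begin{theorem}\label{thm:tan}
Let $k\ge2$, let $\om$ be admissible, and let $u$ solve \eqref{eq:pde}. If $A,\bg\in\cG^{k-1}$, then $u\in\cG^k$ and $U\in\cG^{k-1}$.
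\end{theorem}

\begin{proof}
We use induction on $k$. Write $\cG^s_\be$ for the class defined by $\om(r)=r^\be$. We have $A,\bg\in\cG_\be^{k-2}$, and $|\de_r^1(A,\bg)|\le Cr$ locally. Apply Theorem~\ref{thm:one} if $k=2$, or the induction hypothesis if $k>2$, with the modulus $r^\be$. This gives $u\in\cG_\be^{k-1}$ and $U\in\cG_\be^{k-2}$. By \eqref{eq:Dn} and Lemma~\ref{lem:G}(a), $Du\in\cG_\be^{k-2}$. In particular, $u\in C^{1/2,1}$ locally.

We verify \eqref{eq:comm} with $N=k+1$ and $\bar A=A(X',\cdot)$. By the product rule for differences, $\de_r^N((A-\bar A)Du)$ is a sum of products of translates of $\de_r^i(A-\bar A)$ and $\de_r^{N-i}Du$, $0\le i\le N$. Lemma~\ref{lem:G}(b) bounds these products as follows.
\begin{itemize}
\item For $i=0$, by $Cr\cdot r^{k-2+\be}$.
\item For $0<i<N$, by $Cr^{\min\{i,k-1\}+\min\{N-i,\,k-2+\be\}}\le Cr^{k-1+\be}$.
\item For $i=N$, by $Cr^{k-1}\om(r)$. The same bound holds for $\de_r^N\bg$.
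\end{itemize}
Since $r^\be\le\om(r)$, Proposition~\ref{prop:key} applies in each $Q_\rho^+$, $\rho<1$, with $\vp(r)=Cr^k\om(r)$. The conclusion follows from \eqref{eq:crit}.
\end{proof}

\subsection{Normal derivatives}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\om$ be as in \eqref{eq:omega}. We have $u\in\cG^k$ and $U\in\cG^{k-1}$. For $k=1$ this follows from \eqref{eq:mo} and Theorem~\ref{thm:one}; on large cylinders the oscillation bound is trivial. For $k\ge2$ it follows from Theorem~\ref{thm:tan}, because $A,\bg\in\cG^{k-1,k-2}$ by Lemma~\ref{lem:HG}.

\step1 We show by induction that
\begin{equation}\label{eq:ind}
u\in\cG^{k,i},\qquad U\in\cG^{k-1,i},\qquad 0\le i\le k-1 .
\end{equation}
Assume this for some $i\le k-2$. By \eqref{eq:Dn} and Lemma~\ref{lem:G}(a), $Du\in\cG^{k-1,i}$, so $u\in\cG^{k,i+1}$. Also,
\[
\xi=\partial_tu-\dv_{x'}(ADu-\bg)'\in\cG^{k-2,i}.
\]
Then \eqref{eq:ode} gives $D_nU\in\cG^{k-2,i}$, so $U\in\cG^{k-1,i+1}$.

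\step2 We prove (i) and (ii). By \eqref{eq:ind}, $D_n^{k-1}U\in\cG^0$, and $\partial^\g D_n^lu\in\cG^{k-l-|\g|}$ whenever $l\le k-1$ and $l+|\g|\le k$. So (i) and the bounds in (ii) follow from Lemma~\ref{lem:G}(b). The quotients in (ii) are equicontinuous, because they are uniformly small for small $h$ and the derivatives of order $k-1$ are uniformly continuous in $Q_{3/4}^+$.

\step3 It remains to treat $D_n^ku$. Let $f$ be the vector formed by the entries of $D_n^{k-1}A^{n\ell}$, $1\le\ell\le n$, and $D_n^{k-1}g^n$. Differentiating \eqref{eq:Dn} $k-1$ times in $x_n$ and using \eqref{eq:ind}, we find
\[
D_n^ku=\Theta(f,Z),\qquad \Theta\text{ smooth},\quad Z\in\cG^0 .
\]
Thus $D_n^ku$ is locally bounded, which completes the proof that $u\in C^{k/2,k}(\overline{Q_{1/2}^+})$. It is also continuous in $X'$ whenever $f$ is.

In general, cover $(0,1/2)$ by $O(1/r)$ intervals of radius $r$. By \eqref{eq:m3} and \eqref{eq:mo}, for small $r$,
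\[
\int_0^{1/2}|\partial^\g\Delta_rf(X',x_n)|\,dx_n\le Cr^{-|\g|}\om(r),\qquad X'\in\overline{Q'_{1/2}} .
\]
Summing as in Lemma~\ref{lem:G}(b), we see that $X'\mapsto f(X',\cdot)\in L^1(0,1/2)$ has a representative with modulus of continuity $C\sigma$. The same is then true of $\Theta(f,Z)$, which proves (iii).
\end{proof}

\appendix
\section{The derivative \texorpdfstring{$D_n^ku$}{Dnk u} need not be continuous in \texorpdfstring{$X'$}{X'}}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
Take $\chi\in C_c^\infty((1,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[5/4,7/4]$. For $j\ge2$, let $\psi_j$ be smooth and $1$-periodic with mean zero, such that
\[
\max\psi_j=\max|\psi_j|=1,\qquad |\psi_j'|\le C2^j,\qquad |\{\psi_j\ne0\}\cap(0,1)|\le2^{-j}.
\]
Let $\Psi_j$ be periodic with $\Psi_j^{(k-1)}=\psi_j$. For numbers $0<p_j\le8^{-j}$, define $\bg=(0,\dots,0,g^n)$ by
\[
g^n=\sum_{j\ge2}p_j^{k-1}\chi(2^jx_1)\Psi_j\Big(2^{j+1}x_1+\frac{x_n}{p_j}\Big).
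\]
Then
\[
f:=D_n^{k-1}g^n=\sum_{j\ge2}f_j,\qquad f_j=\chi(2^jx_1)\psi_j\Big(2^{j+1}x_1+\frac{x_n}{p_j}\Big).
\]
The $f_j$ have disjoint supports, so $|f|\le1$. In every other spatial derivative of $g^n$ of order at most $k-1$, the $j$th term carries a factor $p_j$. If the $p_j$ are small enough, these derivatives are bounded and Lipschitz in $X'$. All time differences vanish. So $\bg\in\cH^{k-1}$ provided that $f$ is partially DMO.

Since $|D_1f_j|\le C4^j$, we have $\eta_{f_j}(r)\le C4^jr$, which is at most $C2^{-j}$ for $r<p_j$. For $r\ge p_j$, the set $\{f_j\ne0\}$ occupies a fraction at most $2^{1-j}$ of each vertical segment of a cylinder of radius $r$. With respect to $y^{\al^-}dy$, this fraction is at most $C2^{-aj}$, where $a=1+\al^-\in(0,1]$. Hence
\[
\eta_f(r)\le C\sum_j\min\{4^jr,2^{-aj}\},\qquad \int_0^1\eta_f(r)\,\frac{dr}r\le C\sum_jj\,2^{-aj}<\infty .
\]

Let $u$ be the solution of \eqref{eq:pde} given by Lions' theorem. By Theorem~\ref{thm:main}(i), $D_n^ku-f=D_n^{k-1}U$ is continuous. For every $x_n$, however, $f$ vanishes for $x_1\le0$, is continuous for $x_1>0$, and takes the value $1$ in each interval $2^{-j}<x_1<2^{1-j}$. So $f(\cdot,x_n)$ has no continuous representative in $Q'_{1/2}$. For almost every $x_n$, the same is true of $D_n^ku(\cdot,x_n)$.
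\end{proof}

\end{document}
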